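\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\supp}{\operatorname{supp}}

\title{Random free affine semigroups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Aoun and Mallahi-Karai on random walks in $\Aff(K)^2$ whose two components have the same linear part. If the walk of linear parts is transient, the components almost surely generate a free semigroup from some time on. If it is recurrent, freeness fails on an infinite set of times of density zero.

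The original proof uses specialization to a global field and a local contraction theorem for critical affine recursions. We use instead an explicit ping--pong set and an $\ell^2$ estimate. The argument is the same for every field and every drift, and it needs no moment condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Probabilistic forms of the Tits alternative say that random elements of a large group satisfy no relation. Aoun and Mallahi-Karai~\cite{AM} recently proved such a statement for semigroups of affine maps, where the answer depends on the law of the walk. This note gives an elementary proof of their theorem.

\medskip
\noindent\textbf{Deterministic background.}
Free subgroups are excluded in a solvable group, but free subsemigroups are not. By Rosenblatt~\cite{Ros}, the only finitely generated solvable groups without a free subsemigroup of rank two are the virtually nilpotent ones. Breuillard~\cite{Bre} showed how to produce these semigroups by ping--pong in the affine group of a field. For recent freeness criteria for affine maps, see Kolpakov--Talambutsa~\cite{KT} and Hindes~\cite{Hin}.

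\medskip
\noindent\textbf{Random freeness.}
For linear groups that are not virtually solvable, Guivarc'h~\cite{Gui} obtained freeness of two independent random walks along a subsequence of times, and Aoun~\cite{Aou} obtained it at all large times. The proof in~\cite{AM} also relies on contraction. After specializing to a global field, it treats separately the walks that have a drift at some place and those that have none. For the latter it extends the local contraction theorem of Babillot--Bougerol--\'Elie~\cite{BBE} to all local fields, by the method of Brofferio~\cite{Bro}, and then applies the product formula. We know of no other proof.

\medskip
\noindent\textbf{Results and structure of the paper.}
Let $K$ be any field and let $\Aff(K)$ be the group of maps $\gamma(x)=a(\gamma)x+b(\gamma)$ with $a(\gamma)\in K^\times$ and $b(\gamma)\in K$. Consider the group
\[
\Gamma:=\{g=(g_1,g_2)\in\Aff(K)^2:\ a(g_1)=a(g_2)\},
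\]
and write $a(g):=a(g_1)$ for $g\in\Gamma$. We say that $\langle g_1,g_2\rangle_+$ is \textit{free} if distinct non-empty words in two letters give distinct maps when evaluated at $g_1,g_2$.

Given a probability measure $\eta$ on $\Gamma$, take independent $X_1,X_2,\dots$ of law $\eta$ and put
\[
L_n=(L_{n,1},L_{n,2}):=X_n\cdots X_1,\qquad L_0:=e.
\]
Let $G$ be the group generated by $\supp\eta$, and let $A:=a(G)\subset K^\times$. The random walk $(a(L_n))$ on $A$ is called \textit{recurrent} if it almost surely equals $1$ infinitely often, and \textit{transient} otherwise.

\begin{theorem}[Aoun--Mallahi-Karai {\cite[Theorem 1.1]{AM}}]\label{thm.main}
Let $K$ be a field and $\eta$ a finitely supported probability measure on $\Gamma$. Suppose that
\begin{enumerate}
\item for some $g\in\supp\eta$, the element $a(g)$ is not a root of unity;
\item for some $h\in\supp\eta$, we have $h_1\neq h_2$.
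\end{enumerate}
Let $\mathcal N:=\{n\ge1:\langle L_{n,1},L_{n,2}\rangle_+\text{ is not free}\}$.
\begin{enumerate}
\item[i.] If $(a(L_n))$ is transient, then $\mathcal N$ is almost surely finite.
\item[ii.] If $(a(L_n))$ is recurrent, then almost surely $\mathcal N$ is infinite and $\frac1N\#(\mathcal N\cap[1,N])\to0$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof below works unchanged for any countably supported $\eta$ such that $A$ is finitely generated. No moment assumption is needed.
\end{remark}

Section~\ref{sec.prelim} contains three elementary lemmas, Section~\ref{sec.proof} proves the theorem, and the appendix proves the transience criterion used there. No result of~\cite{AM} is assumed. From probability we need only the strong Markov property, the law of large numbers and the Borel--Cantelli lemma.

\medskip
\noindent\textit{Scheme of the proof.}

\medskip
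\noindent\textbf{Arithmetic part: a finite set of bad multipliers.}
Comparing words shows that $\langle g_1,g_2\rangle_+$ is free unless $g_1=g_2$ or $a(g)$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. This computation appears in~\cite[Remark 3.5]{AM} as a refinement of the theorem; here it is the starting point. Kronecker's counting argument shows that the set $B$ of such roots in $A$ is finite. This replaces the specialization lemma, the $S$-unit theorem and the ping--pong at a moving place.

\medskip
\noindent\textbf{Probabilistic part: one diagonal element forces transience.}
The main difficulty is to rule out infinitely many times at which $L_{n,1}=L_{n,2}$ and $a(L_n)\notin B$. As in~\cite{AM}, we view the equality $L_{n,1}=L_{n,2}$ as a return to $0$ for an action of $G$ on $K$. The new observation is that if such a time can occur at all, then $G$ contains elements acting as $x\mapsto ax$ and $x\mapsto ax+t$, with $a\notin B$ and $t\ne0$. These two maps send an explicit set containing $0$ onto two disjoint parts of itself. That alone makes $0$ transient, for every measure whose support generates $G$.

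The last implication (Theorem~\ref{thm.transience}) is known in substance. It combines the transience of the binary tree with the comparison principle of Baldi--Lohou\'e--Peyri\`ere~\cite{BLP}; see also Varopoulos~\cite{Var}. This principle was applied to Schreier graphs by Kaimanovich~\cite{Kai}, and Stankov~\cite[\S6]{Sta} used it together with embedded binary trees. Brieussel--Tanaka--Zheng~\cite[Lemma 4.5]{BTZ} prove a related transience statement for the discrete affine group of a tree. We include a direct half-page proof, which replaces both the stationary measure argument and the local contraction theorem of~\cite{AM}.

\section{Probabilistic and arithmetic preliminaries}\label{sec.prelim}

From now on $\eta$ satisfies the assumptions of Theorem~\ref{thm.main}. In particular, $A$ is a finitely generated abelian group.

\subsection{Visits of the projected walk}
The following is a standard renewal argument.

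\begin{lemma}[Visits to a point]\label{lemma.visits}
Let $x\in A$ and $V_x:=\{n\ge0:a(L_n)=x\}$. Almost surely, $V_x$ is finite in the transient case and has density zero in the recurrent case.
\end{lemma}

\begin{proof}
Let $\tau:=\inf\{n\geq1:a(L_n)=1\}$ and $q:=\p(\tau<\infty)$. By the strong Markov property and translation invariance, the time from any visit to $x$ until the next one is a copy of $\tau$, independent of the past. Thus $\p(\#V_x>k)\le q^k$, with equality for $x=1$. So in the transient case $q<1$ and $V_x$ is almost surely finite.

In the recurrent case $q=1$. By the law of large numbers and the countability of $A$, almost surely every non-empty $V_x$ has density $\rho:=1/\E[\tau]$, where $1/\infty=0$. By assumption~(1), some $c\in A$ of infinite order occurs as an increment with positive probability. Almost surely the increments contain arbitrarily long runs of $c$, so infinitely many of the sets $V_x$ are non-empty. They are pairwise disjoint, hence $k\rho\le1$ for every $k$, and $\rho=0$.
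\end{proof}

\subsection{Arithmetic characterization of freeness}
As in~\cite{AM}, a \textit{Littlewood polynomial} means a non-zero element of $\Z[X]$ with coefficients in $\{-1,0,1\}$. Its leading coefficient is $\pm1$, so it remains non-zero over every field. Set
\[
B:=\{a\in A:\ P(a)=0\text{ for some Littlewood polynomial }P\}.
\]
Note that $1\in B$.

\begin{lemma}[Freeness criterion]\label{lemma.free}
For $g\in G$, the semigroup $\langle g_1,g_2\rangle_+$ is free if and only if $g_1\ne g_2$ and $a(g)\notin B$.
\end{lemma}

\begin{proof}
Write $g_i(x)=ax+b_i$. The word $w=g_{i_0}\cdots g_{i_{k-1}}$, with $i_j\in\{1,2\}$, is the map
\[
w(x)=a^kx+\sum_{j<k}b_{i_j}a^j .
\]
If $w'=g_{i'_0}\cdots g_{i'_{k-1}}$ has the same length, then
\[
w(x)-w'(x)=(b_2-b_1)P(a),\qquad P:=\sum_{j<k}(i_j-i'_j)X^j .
\]
The polynomials $P$ arising from pairs of distinct words of equal length are exactly the Littlewood polynomials. So a relation between words of equal length exists if and only if $b_1=b_2$ or $a\in B$. A relation between words of lengths $k\ne l$ gives $a^k-a^l=0$, and then $a\in B$ again.
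\end{proof}

\begin{lemma}[Finiteness]\label{lemma.finite}
The set $B$ is finite.
\end{lemma}

\begin{proof}
The subgroup of $A$ generated by $B$ is finitely generated, and its elements are algebraic over the prime field. Hence $B$ lies in a finite extension $F$ of the prime field. In positive characteristic $F$ is finite and we are done.

In characteristic zero, let $d:=[F:\Q]$. Each $a\in B$ is a root of a monic Littlewood polynomial $P$. The complex roots of $P$ have modulus less than $2$, because $|z|^m>1+|z|+\dots+|z|^{m-1}$ when $|z|\ge2$. The minimal polynomial of $a$ over $\Q$ has degree at most $d$ and divides $P$. Its coefficients are therefore integers, by Gauss's lemma, and have absolute value at most $3^d$. There are finitely many such polynomials.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\subsection{Eventual separation of the two components}

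\begin{proposition}[Separation outside $B$]\label{prop.separation}
Almost surely, there are only finitely many $n$ such that $L_{n,1}=L_{n,2}$ and $a(L_n)\notin B$.
\end{proposition}

\begin{proof}
\textit{An action on $K$.}
For $g\in G$ and $x\in K$ put
\[
g\cdot x:=a(g)x+b(g_2)-b(g_1).
\]
If $T_x$ denotes translation by $x$, then $g_2T_xg_1^{-1}=T_{g\cdot x}$, so this is an action of $G$. Moreover, $g\cdot0=0$ if and only if $g_1=g_2$.

We may assume that some $u\in G$ satisfies $u\cdot 0=0$ and $a:=a(u)\notin B$, since otherwise no $n$ has the stated property. By assumption~(2), some $h\in G$ has $h\cdot0\ne0$. The conjugate $v:=huh^{-1}$ has linear part $a$ and fixes $h\cdot0$. Therefore
\[
u\cdot x=ax,\qquad v\cdot x=ax+t,\qquad\text{where } t:=(1-a)(h\cdot 0).
\]
Here $t\neq0$, because $1\in B$ and so $a\ne1$.

\medskip
\noindent\textit{A ping--pong set.}
Let
\[
D:=\{tP(a):\ P\in\Z[X]\text{ has all its coefficients in }\{0,1\}\}.
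\]
Then $0\in D$. The elements $u$ and $v$ act on $D$ by replacing $P$ with $XP$ and with $1+XP$ respectively, so $u\cdot D\subset D$ and $v\cdot D\subset D$. These two images are disjoint. Indeed, an equality $u\cdot(tP(a))=v\cdot(tQ(a))$ would make $a$ a root of the Littlewood polynomial $1+X(Q-P)$, whereas $a\notin B$.

Theorem~\ref{thm.transience}, applied with $\Omega=K$ and $o=0$, now gives
\[
\sum_{n\ge0}\p(L_{n,1}=L_{n,2})=\sum_{n\ge0}\p(L_n\cdot0=0)<\infty,
\]
and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lemma.free} and Proposition~\ref{prop.separation}, almost surely $\mathcal N$ differs by a finite set from
\begin{equation}\label{eq.times}
\{n:\ a(L_n)\in B\}=\bigcup_{x\in B}V_x .
\end{equation}
This is a finite union, by Lemma~\ref{lemma.finite}. In the transient case it is almost surely finite, by Lemma~\ref{lemma.visits}. In the recurrent case it almost surely has density zero, by the same lemma, and it contains the almost surely infinite set $V_1$.
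\end{proof}

\begin{remark}
The description \eqref{eq.times} of the large non-free times is the arithmetic sharpening of~\cite[Remark 3.5]{AM}, which is thus recovered as well. Unlike~\cite[Proposition 3.1]{AM}, Proposition~\ref{prop.separation} says nothing about the times with $a(L_n)\in B\setminus\{1\}$. Nothing is needed there, since freeness fails at those times whether or not the components coincide.
\end{remark}

\appendix
\section{Transience of actions with a ping--pong pair}

\noindent\textbf{Setup.}
In this appendix $G$ is any group acting on a set $\Omega$, and $\mu$ is a countably supported probability measure whose support generates $G$ as a group. We write $L_n=X_n\cdots X_1$, where the $X_i$ are independent with law $\mu$, and $L_0=e$. The group $G$ acts isometrically on the real Hilbert space $\ell^2(\Omega)$ by $(gf)(x):=f(g^{-1}x)$. For $E\subset\Omega$, we denote by $\|f\|_E$ the $\ell^2$ norm of the restriction of $f$ to $E$.

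\begin{theorem}[Ping--pong implies transience]\label{thm.transience}
Let $u,v\in G$ and $D\subset\Omega$ be such that $uD$ and $vD$ are disjoint subsets of $D$. Then for every $o\in D$,
\[
\sum_{n\ge0}\p(L_no=o)<\infty .
\]
\end{theorem}

\begin{proof}
Put $p_n(x):=\p(L_no=x)$. Fix $N\ge1$ and let $f:=p_0+\dots+p_{N-1}$. This function is non-negative and summable, so it lies in $\ell^2(\Omega)$. We must bound $f(o)$ independently of $N$.

\medskip
\noindent\textit{Step 1. Each group element moves $f$ by $O(\sqrt{f(o)})$.}
Since $p_{n+1}=\sum_g\mu(g)\,gp_n$, we have $f-\sum_g\mu(g)\,gf=p_0-p_N$. Also $\|f-gf\|^2=2\langle f-gf,f\rangle$, because $\|gf\|=\|f\|$. Hence
\[
\sum_g\mu(g)\,\|f-gf\|^2=2\langle p_0-p_N,f\rangle\le 2f(o).
\]
So each $g\in\supp\mu$ satisfies
\begin{equation}\label{eq.almost}
\|f-gf\|\le C_g\sqrt{f(o)},
\end{equation}
with a constant $C_g$ independent of $N$, namely $\sqrt{2/\mu(g)}$. Now
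\[
\|f-g^{-1}f\|=\|f-gf\|,\qquad \|f-ghf\|\le\|f-gf\|+\|f-hf\|.
\]
It follows that a bound of the form \eqref{eq.almost}, with $C_g$ independent of $N$, holds for every $g\in G$. Let $C:=\max(C_{u^{-1}},C_{v^{-1}})$.

\medskip
\noindent\textit{Step 2. One of $u^{-1},v^{-1}$ moves $f$ by at least $f(o)/4$.}
The hypothesis on $D$ gives $\|f\|_{uD}^2+\|f\|_{vD}^2\le\|f\|_D^2$. So for some $g\in\{u,v\}$,
\[
\|g^{-1}f\|_D=\|f\|_{gD}\le\tfrac1{\sqrt2}\|f\|_D .
\]
By the triangle inequality, and since $o\in D$,
\[
\|f-g^{-1}f\|\ge\|f\|_D-\|g^{-1}f\|_D\ge\bigl(1-\tfrac1{\sqrt2}\bigr)\|f\|_D\ge\tfrac14f(o).
\]

\medskip
\noindent\textit{Conclusion.}
The two steps give $f(o)\le4C\sqrt{f(o)}$. Thus $\sum_{n<N}\p(L_no=o)=f(o)\le16C^2$ for every $N$.
\end{proof}

\begin{thebibliography}{BTZ17}

\bibitem[Aou11]{Aou}
R.~Aoun, \textit{Random subgroups of linear groups are free}, Duke Math. J. \textbf{160} (2011), 117--173.

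\bibitem[AM26]{AM}
R.~Aoun and K.~Mallahi-Karai, \textit{Random free semigroups of affine groups}, arXiv:2607.05219 (2026).

\bibitem[BBE97]{BBE}
M.~Babillot, P.~Bougerol and L.~\'Elie, \textit{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. \textbf{25} (1997), 478--493.

\bibitem[BLP77]{BLP}
P.~Baldi, N.~Lohou\'e and J.~Peyri\`ere, \textit{Sur la classification des groupes r\'ecurrents}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{285} (1977), A1103--A1104.

\bibitem[Bre07]{Bre}
E.~Breuillard, \textit{On uniform exponential growth for solvable groups}, Pure Appl. Math. Q. \textbf{3} (2007), 949--967.

\bibitem[BTZ17]{BTZ}
J.~Brieussel, R.~Tanaka and T.~Zheng, \textit{Random walks on the discrete affine group}, arXiv:1703.07741 (2017).

\bibitem[Bro03]{Bro}
S.~Brofferio, \textit{How a centred random walk on the affine group goes to infinity}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39} (2003), 371--384.

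\bibitem[Gui90]{Gui}
Y.~Guivarc'h, \textit{Produits de matrices al\'eatoires et applications aux propri\'et\'es g\'eom\'etriques des sous-groupes du groupe lin\'eaire}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 483--512.

\bibitem[Hin26]{Hin}
W.~Hindes, \textit{Semigroups of homotheties, monomials, and polynomials under composition}, arXiv:2612.06467 (2026).

\bibitem[Kai16]{Kai}
V.~A.~Kaimanovich, \textit{Thompson's group $F$ is not Liouville}, arXiv:1602.02971 (2016).

\bibitem[KT21]{KT}
A.~Kolpakov and A.~Talambutsa, \textit{On free semigroups of affine maps on the real line}, arXiv:2105.09387 (2021).

\bibitem[Ros74]{Ros}
J.~M.~Rosenblatt, \textit{Invariant measures and growth conditions}, Trans. Amer. Math. Soc. \textbf{193} (1974), 33--53.

\bibitem[Sta18]{Sta}
B.~Stankov, \textit{Non-triviality of the Poisson boundary of random walks on the group $H(\Z)$ of Monod}, arXiv:1806.00301 (2018).

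\bibitem[Var83]{Var}
N.~Th.~Varopoulos, \textit{Brownian motion and transient groups}, Ann. Inst. Fourier (Grenoble) \textbf{33} (1983), no.~2, 241--261.

\end{thebibliography}

\end{document}
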